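\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gtop}{g_4^{\mathrm{top}}}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[An eigenvalue count for the topological slice genus]
{An eigenvalue count proves the Alexander polynomial bound for the
topological slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller deduced from Freedman's disc theorem that twice the topological slice
genus of a knot is at most the degree of its Alexander polynomial. We give a
shorter deduction, which needs neither a normal form for Seifert matrices nor
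symplectic bases. It rests on the observation that the generalized kernel of
Seifert's endomorphism survives in every subsurface that carries it.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a smooth oriented knot. Its \emph{topological slice
genus} $\gtop(K)$ is the least genus of a compact, connected, oriented, locally
flat surface properly embedded in $B^4$ with boundary $K$. If $M$ is a Seifert
matrix of a genus $g$ Seifert surface for $K$, the \emph{Alexander polynomial}
of $K$ is
\[
\Delta_K(t)=t^{-g}\det(tM-M^T).
\]
It satisfies $\Delta_K(t^{-1})=\Delta_K(t)$ and $\Delta_K(1)=1$. By its
\emph{degree} $\deg(\Delta_K)$ we mean its breadth, which by symmetry is twice
its top exponent. Freedman proved that a knot with $\Delta_K=1$ bounds a locally
flat disc in $B^4$; see \cite[Theorem~1.13]{Freedman} and \cite[11.7B]{FQ}. This
note gives a simple proof of the following extension.

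\begin{thm}[Feller \cite{Feller}]\label{thm:main}
Every knot $K$ satisfies $2\gtop(K)\leq\deg(\Delta_K)$.
\end{thm}

Freedman's theorem is the case of degree zero, and we take it as given, just as
\cite{Feller} does. Beyond it we use only the basic properties of surfaces and
of Seifert forms.

Throughout, a \emph{subsurface} of a surface $S$ is compact and connected, lies
in the interior of $S$, and has exactly one boundary component. The substance of
Theorem~\ref{thm:main} is the next statement, which is
\cite[Proposition~2]{Feller}. Our contribution is its proof in
Section~\ref{sec:proof}.

\begin{prop}\label{prop:sub}
Let $S$ be a Seifert surface of genus $g$ for a knot $K$. Then $S$ has a
subsurface $C$ of genus $g-\frac12\deg(\Delta_K)$ with $\Delta_{\partial C}=1$.
\end{prop}

One passes to dimension four by trading $C$ for a disc. This step is the same as
in \cite{Feller}, and the idea goes back to Rudolph \cite{Rudolph84}.

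\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C\subset S$ as in Proposition~\ref{prop:sub}. By Freedman's theorem,
$L=\partial C$ bounds a locally flat disc $D\subset B^4$. The surface
$R=S\setminus\operatorname{int}C$ has genus $\frac12\deg(\Delta_K)$ and boundary
$K\cup L$. Choose a smooth function $f\colon R\to[\frac12,1]$ without critical
points on $\partial R$ such that $f^{-1}(1)=K$ and $f^{-1}(\frac12)=L$. Then
\[
\{f(x)\,x \mid x\in R\}\ \cup\ \tfrac12D\ \subset\ B^4
\]
is an orientable locally flat surface of genus $\frac12\deg(\Delta_K)$ bounded
by $K$.
\end{proof}

Let us compare our proof of Proposition~\ref{prop:sub} with earlier work. Feller
first brings the Seifert matrix into a nested block form by an inductive
sequence of integral base changes \cite[Lemma~6]{Feller}. He credits this lemma
to Lewark; related reductions occur in \cite{Trotter,GT}. He then makes the
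basis symplectic while keeping the block form, and invokes the theorem that
every symplectic basis is realized by a standard system of curves
\cite[Theorem~6.4]{FM}. The later work on Alexander-trivial subgroups and the
algebraic genus \cite{BFLL,FL1} relies on the same realization theorem. Another
route to Theorem~\ref{thm:main} passes through presentations of the Blanchfield
pairing \cite{FL2}; it depends on Borodzik and Friedl's theorem on algebraic
unknotting \cite{BF}.

The proof below uses none of this. It changes no basis and never computes a
Seifert matrix for $C$. Instead, it singles out $k=g-\frac12\deg(\Delta_K)$
homology classes and shows, by counting zero eigenvalues, that \emph{any}
subsurface of genus $k$ carrying them will do. Both of its ingredients are
classical, and both are proved here in a few lines: Seifert's formula for
$\Delta_K$ in terms of an endomorphism of $H_1(S)$ \cite{Seifert}, and the fact
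that a single homology class on a surface is a multiple of a simple closed curve
\cite{Meyerson,Schafer,MP}. We have not found this way of combining them in the
literature.

\section{Applications}\label{sec:app}

Nothing in this section is needed for the proof. We recall how
Theorem~\ref{thm:main} is used in \cite{Feller}. The signature $\sigma(K)$ of
$M+M^T$ satisfies $|\sigma(K)|\leq2\gtop(K)$ \cite[Theorem~3.13]{KT}, so the
theorem has the following consequence.

\begin{corollary}[Feller]\label{cor:sig}
If $|\sigma(K)|\geq\deg(\Delta_K)$, then
$|\sigma(K)|=2\gtop(K)=\deg(\Delta_K)$.\qed
\end{corollary}

\begin{example}\label{ex:pretzel}
For $g\geq1$, let $K_g$ be the pretzel knot with parameters
\[
(p_0,p_1,\dots,p_{2g})=(-3,\ 4g+1,\ 4g+3,\ \dots,\ 8g-1).
\]
Its standard Seifert surface has genus $g$. With suitable orientations, the
loops through consecutive bands give the tridiagonal Seifert matrix with entries
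\[
M_{i,i}=\tfrac12(p_{i-1}+p_i),\qquad
M_{i,i+1}=-\tfrac12(p_i-1),\qquad
M_{i+1,i}=-\tfrac12(p_i+1).
\]
This matrix annihilates $(2g,2g-1,\dots,1)^T$, so $\deg(\Delta_{K_g})\leq2g-2$.
The quadratic form of $M+M^T$ is $\sum_{i=0}^{2g}p_i(x_i-x_{i+1})^2$, where
$x_0=x_{2g+1}=0$. It is positive definite on the hyperplane $x_1=0$, so
$\sigma(K_g)\geq2g-2$. Hence $\gtop(K_g)=g-1$. The smooth slice genus of $K_g$
is $g$, because $p_i+p_j>0$ for all $i\neq j$; apply
\cite[Proposition~5.3]{Rudolph01} to the mirror image.
\end{example}

\section{Proof of Proposition~\ref{prop:sub}}\label{sec:proof}

The plan is as follows. The difference $k=g-\frac12\deg(\Delta_K)$ is the number
of zero eigenvalues of an endomorphism of $H_1(S)$. The corresponding
generalized eigenspace fits into a subsurface $C$ of genus $k$. Then $C$
inherits all $k$ zero eigenvalues, and the same count for $C$ gives
$\deg(\Delta_{\partial C})=0$.

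We first fix notation. Homology has integer coefficients. Let $F$ be any Seifert
surface of a knot, with Seifert form $\theta$ and Seifert matrix $M$. The
intersection form $x\cdot y=\theta(x,y)-\theta(y,x)$ has the matrix $J=M-M^T$,
of determinant $1$. So there is a unique endomorphism $\Gamma_F$ of $H_1(F)$
with
\begin{equation}\label{eq:Gamma}
\theta(x,y)=x\cdot\Gamma_F\,y\qquad\text{for all }x,y\in H_1(F),
\end{equation}
namely the one with matrix $J^{-1}M$. Its generalized kernel
\[
U_F=\{u\in H_1(F)\mid \Gamma_F^{\,n}u=0\text{ for some }n\geq 1\}
\]
is $\Gamma_F$-invariant, and the rank of $U_F$ is the algebraic multiplicity of
$0$ as an eigenvalue of $\Gamma_F$.

A subsurface $C\subset F$ is itself a Seifert surface for the knot $\partial C$.
The map $H_1(C)\to H_1(F)$ preserves the Seifert form and the intersection form.
In particular it is injective, and we regard it as an inclusion.

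\begin{lemma}\label{lem:count}
For every Seifert surface $F$ of a knot,
\[
\tfrac12\deg(\Delta_{\partial F})=\genus(F)-\rank U_F .
\]
\end{lemma}

\begin{proof}
Let $h=\genus(F)$, and let $\lambda_1,\dots,\lambda_{2h}\in\mathbb{C}$ be the
eigenvalues of $\Gamma_F$. Since $tM-M^T=J+(t-1)M$ and $\det J=1$, we have
\[
\Delta_{\partial F}(t)=t^{-h}\det\bigl(1+(t-1)\Gamma_F\bigr)
=t^{-h}\prod_{i=1}^{2h}\bigl(1+(t-1)\lambda_i\bigr).
\]
A factor equals $1$ if $\lambda_i=0$ and is of degree one in $t$ otherwise. So
the top exponent of $\Delta_{\partial F}$ is $-h+(2h-\rank U_F)$.
\end{proof}

The second lemma involves no knot theory.

\begin{lemma}\label{lem:carry}
Let $S$ be a compact, connected, oriented surface of genus $g$ with one boundary
component. Any $k\leq g$ classes $u_1,\dots,u_k\in H_1(S)$ lie in $H_1(C)$ for
some subsurface $C$ of genus $k$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, take a disc. Let $k\geq1$.

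The class $u_1$ is a multiple of the class of a non-separating simple closed
curve $\alpha$. We include the standard argument; compare \cite{MP}. We may
assume $u_1\neq0$. Smoothing the crossings of a generic loop represents $u_1$ by
disjoint oriented simple closed curves. Take such a representative with as few
curves as possible. Then no curve is null-homologous, so none is separating. Cut
$S$ along the curves. No piece lies to the left of two curves, or to the right
of two, since a band in that piece would merge them. The boundary of a piece is
null-homologous, as is $\partial S$. Hence each piece lies to the left of
exactly one curve and to the right of exactly one, and these are homologous. As
$S$ is connected, all the curves are homologous, and any of them serves as
$\alpha$.

Choose a simple closed curve $\beta$ crossing $\alpha$ exactly once. A regular
neighborhood $T$ of $\alpha\cup\beta$ is a subsurface of genus one with
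$u_1\in H_1(T)$. Remove from $S$ a thin neighborhood of $T$ and of an arc from
$\partial T$ to $\partial S$. This leaves a connected surface $S'$ of genus
$g-1$ with one boundary component, and $H_1(S)=H_1(T)\oplus H_1(S')$. By
induction, the $H_1(S')$-components of $u_2,\dots,u_k$ lie in $H_1(C')$ for a
subsurface $C'\subset S'$ of genus $k-1$. Join $T$ to $C'$ by a band in $S$ to
obtain $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
By Lemma~\ref{lem:count}, the free abelian group $U_S$ has rank
$k=g-\frac12\deg(\Delta_K)$. By Lemma~\ref{lem:carry}, there is a subsurface $C$
of genus $k$ with $U_S\subset H_1(C)$. For $u\in U_S$, equation~\eqref{eq:Gamma}
gives
\[
x\cdot\Gamma_C\,u=\theta(x,u)=x\cdot\Gamma_S\,u
\qquad\text{for all }x\in H_1(C).
\]
Both $\Gamma_Cu$ and $\Gamma_Su\in U_S$ lie in $H_1(C)$, where the intersection
form is non-degenerate, so they are equal. Thus $\Gamma_C$ and $\Gamma_S$ agree
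on the invariant subgroup $U_S$, and therefore $U_S\subset U_C$. Now
Lemma~\ref{lem:count}, applied to $C$, yields
\[
\tfrac12\deg(\Delta_{\partial C})=k-\rank U_C\leq k-\rank U_S=0 .
\]
So $\Delta_{\partial C}$ is the constant $\Delta_{\partial C}(1)=1$.
\end{proof}

\begin{remark}
The ordinary kernel of $\Gamma_S$, which is the kernel of $M$, cannot replace
$U_S$. Garoufalidis and Teichner \cite{GT} found knots with $\Delta_K=1$ for
which no Seifert surface has a Seifert form of rank equal to its genus. For
every Seifert surface $S$ of such a knot,
$\rank\ker\Gamma_S<\genus(S)=\rank U_S$.
\end{remark}

\section{Explicit example: The pretzel knot $P(-3,9,11,13,15)$}

We locate $C$ for the knot $K_2$ of Example~\ref{ex:pretzel}. Its standard
Seifert surface $S$ has genus two, with
\[
M=\begin{bmatrix}
3&-4&0&0\\
-5&10&-5&0\\
0&-6&12&-6\\
0&0&-7&14
\end{bmatrix}
\qquad\text{and}\qquad
\Delta_{K_2}=178\,t-355+178\,t^{-1}.
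\]
By Lemma~\ref{lem:count}, $U_S$ has rank one, so it is generated by the
primitive vector $u=(4,3,2,1)^T\in\ker M$. Represent $u$ by a simple closed
curve $\alpha$, let $\beta$ be any simple closed curve that crosses $\alpha$
exactly once, and let $C$ be a regular neighborhood of $\alpha\cup\beta$.

In this case the conclusion can be checked by hand. Orient $\beta$ so that
$\alpha\cdot\beta=1$. Since $\theta(x,u)=0$ for all $x$, the Seifert matrix of
$C$ is $\left[\begin{smallmatrix}0&1\\0&m\end{smallmatrix}\right]$ for some
$m\in\Z$. Hence $\Delta_{\partial C}=1$, whichever $\beta$ was chosen. Trading
$C$ for Freedman's disc gives a locally flat surface of genus one bounded by
$K_2$, a knot of smooth slice genus two.

\end{document}
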